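\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ri}{{\rm i}}
\newcommand{\sm}{\mathsf m}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}
\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{cor}[thm]{\hspace{\parindent}Corollary}
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolic systems with Lipschitz symmetrizers]{Hyperbolic systems with Lipschitz symmetrizers and commutators of functions of position and momentum}
\author{Claude}
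\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first order hyperbolic systems whose microlocal symmetrizer is merely Lipschitz in all its variables, and we ask how smooth the coefficients must be for the Cauchy problem to be well posed in $L^2$. By a theorem of M\'etivier, two bounded derivatives suffice. We prove that the class $C^{1,\omega}$ suffices if and only if $\omega(\delta)\log(1/\delta)$ stays bounded as $\delta\to0$. In particular, Lipschitz coefficients, which are enough when the symmetrizer is smooth in the frequency variable, are not enough here. For such coefficients we obtain an estimate with a loss of derivatives proportional to time, and we construct a real $2\times2$ system in the plane for which a loss of this order occurs. The proofs rest on a separation of variables by means of divided differences and on logarithmic upper and lower bounds for commutators $[f(D),g(x)]$ with Lipschitz $f$ and $g$.
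\end{abstract}

\maketitle

\begin{center}
{\Large Contents}
\end{center}

\begin{enumerate}
\item[1.] Introduction \dotfill \pageref{In}
\item[2.] Preliminaries \dotfill \pageref{Pre}
\item[3.] How large can the commutator $[f(D),g]$ be? \dotfill \pageref{Com}
\item[4.] Divided differences and local symmetrizers \dotfill \pageref{Loc}
\item[5.] Energy estimates in one frequency band \dotfill \pageref{Band}
\item[6.] Energy estimates with and without loss of derivatives \dotfill \pageref{En}
\item[7.] Amplification of a single wave \dotfill \pageref{Amp}
\item[8.] No well-posedness in $L^2$ for Lipschitz coefficients \dotfill \pageref{No}
\item[] References \dotfill \pageref{Bib}
\end{enumerate}

\section{\bf Introduction}
\label{In}

This paper is concerned with the Cauchy problem for first order systems
\begin{equation}
\label{L}
L=\partial_t+\sum_{j=1}^dA_j(t,x)\partial_j,\qquad (t,x)\in\R\times\R^d,
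\end{equation}
where the $A_j$ are bounded Lipschitz functions with values in the $n\times n$ matrices. We would like to know when the {\it energy inequality}
\begin{equation}
\label{E}
\|u(t)\|_{L^2}\le Ce^{Ct}\Big(\|u(0)\|_{L^2}+\int_0^t\|Lu(t')\|_{L^2}\,dt'\Big),\qquad t\ge0,
\end{equation}
holds. Put $A(t,x,\xi)\df\sum_jA_j(t,x)\xi_j$. A {\it symmetrizer} of $L$ is a bounded and uniformly positive definite Hermitian matrix function $S(t,x,\xi)$, positively homogeneous of degree $0$ in $\xi\ne0$, such that $S(t,x,\xi)A(t,x,\xi)$ is Hermitian. We call $L$ {\it Lipschitz symmetrizable} if it has a symmetrizer that is Lipschitz on $\R^{1+d}\times\{|\xi|=1\}$.

Let us recall what is known. Ivrii and Petkov \cite{IP} showed that \eqref{E} forces the existence of a symmetrizer. For constant coefficients the converse follows from Plancherel's theorem. For variable coefficients it is false (Strang \cite{St}), and so some regularity of $S$ has to be assumed.

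The theory of Friedrichs \cite{Fri} gives \eqref{E} for Lipschitz coefficients when $S$ is Lipschitz and does not depend on $\xi$. Lipschitz coefficients are still enough when $S$ is infinitely smooth in $\xi$ and is Lipschitz in $(t,x)$ together with its $\xi$-derivatives, see \cite{Me1} and \cite[Theorem 1.4]{Me2}. This covers strictly hyperbolic systems and systems with constant multiplicities. Below the Lipschitz class derivatives can be lost. For log-Lipschitz coefficients and symmetrizers that are log-Lipschitz in $(t,x)$ and smooth in $\xi$, an estimate with a loss proportional to $t$ was obtained in \cite{CDFM}. Counterexamples with symmetrizers that are not Lipschitz in $t$ can be found in \cite{CMe}. Both phenomena go back to the work \cite{CDS} on wave equations.

When eigenvalues of $A(t,x,\xi)$ cross, smoothness in $\xi$ becomes a real restriction. M\'etivier \cite{Me2} exhibited systems with smooth coefficients that have a Lipschitz symmetrizer but no $C^1$ symmetrizer. He proved \cite[Theorem 1.5]{Me2} that {\it a Lipschitz symmetrizable system satisfies \eqref{E} provided that its coefficients belong to $W^{2,\infty}$}, and he showed that a H\"older symmetrizer does not suffice.

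Thus one may have either Lipschitz coefficients or a symmetrizer that is only Lipschitz in $\xi$. These results leave open whether one may have both, and, if not, how much of the second derivative in M\'etivier's theorem is really needed. We answer both questions. Let $C^{1,\omega}$ be the class of bounded Lipschitz functions whose gradient has modulus of continuity $O(\omega)$. Our main result (Corollary \ref{main}) is that {\it all Lipschitz symmetrizable systems with coefficients in $C^{1,\omega}$ are well posed in $L^2$ if and only if}
\begin{equation}
\label{logH}
\sup_{0<\delta<1}\omega(\delta)\log\frac1\delta<\infty.
\end{equation}
So $W^{2,\infty}$ can be replaced with $C^{1,\alpha}$ for any $\alpha>0$, but not with $C^1$.

Sufficiency is proved in \S~\ref{En}. There the extra regularity is needed only in $x$; in $t$ the coefficients may be just Lipschitz. We also show in \S~\ref{En} that every Lipschitz symmetrizable system obeys an estimate from $H^s$ to $H^{s-\beta t}$ for some $\beta>0$. Necessity is proved in \S~\ref{No}, where we also see that a loss of derivatives proportional to $t$ does occur for a real $2\times2$ system in two space dimensions.

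The obstruction comes from functions of the noncommuting operators $x$ and $D=-\ri\nabla$. By Calder\'on's theorem and its extension in \cite{CM}, the commutator $[f(D),g(x)]$ is bounded on $L^2$ if $g$ is Lipschitz and $f$ is a smooth symbol of order one. Frank \cite[Theorem 5]{Fra} has recently shown that its norm cannot be controlled by the Lipschitz constants of $f$ and $g$ alone. We need the rate of this failure, and in \S~\ref{Com} we prove upper and lower bounds that are proportional to the number of scales involved.

In \S~\ref{Loc} we separate the variables $(t,x)$ and $\xi$ on small cubes and construct operator symmetrizers for which such commutators are the only bad error terms. This replaces the Wick quantization used in \cite{Me2}. The local symmetrizers are glued together in \S~\ref{Band}. In \S~\ref{Amp} we go in the opposite direction and convert a large commutator into exponential growth of a solution. Notation and standard facts are gathered in \S~\ref{Pre}.

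\section{\bf Preliminaries}
\label{Pre}

{\bf 2.1. Notation and smoothness classes.} The symbol $\|\cdot\|$ stands for the $L^2$ norm and for the operator norm on $L^2$. For a matrix $X$ we put $\im X\df(X-X^*)/(2\ri)$. Points of space-time are denoted by $z=(t,x)$. The positive constants $C$ and $c$ may change from line to line.

By a {\it modulus} we mean a nondecreasing function $\omega:(0,\infty)\to(0,1]$ such that $\omega(\delta)/\delta$ is nonincreasing. A bounded Lipschitz function $a$ belongs to $C^{1,\omega}$ if for every ball $B$, of radius $\delta$ say, there is a linear function $\ell$ with
$$
\|a-\ell\|_{\Lip(B)}\le C\omega(\delta).
$$
The norm of $a$ is the sum of $\|a\|_{W^{1,\infty}}$ and the best $C$. If $\omega(0+)=0$, this is the class described in the introduction. We also allow $\omega\equiv1$, in which case $C^{1,\omega}=W^{1,\infty}$. Put
$$
\Omega(h)\df1+\omega\big(h^{1/2}\big)\log\frac1h,\qquad0<h\le\frac12.
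$$
Condition \eqref{logH} says precisely that $\Omega$ is bounded.

\medskip

{\bf 2.2. Operators with finite propagation.} An operator $T$ on $L^2(\R^d)$ has {\it propagation at most $r$} if $(Tu,v)=0$ whenever the distance between $\supp u$ and $\supp v$ exceeds $r$. For such $T$ and for a bounded scalar Lipschitz function $b$,
\begin{equation}
\label{prop}
\|[T,b]\|\le Cr\|b\|_{\Lip}\|T\|.
\end{equation}
Indeed, tile $\R^d$ by cubes $Q$ of side $r$, and let $b_0$ be equal on $Q$ to the value $b_Q$ of $b$ at the center of $Q$. Then $|b-b_0|\le Cr\|b\|_{\Lip}$ and $[T,b_0]=\sum_{Q,Q'}(b_{Q'}-b_Q){\bf1}_QT{\bf1}_{Q'}$. Only the pairs $Q'=Q+rk$ with $k\in\Z^d$, $|k|_\infty\le2$, contribute, and for a fixed $k$ the sum is an orthogonal direct sum.

Fix a real even Schwartz function $\rho$ with integral $1$ whose Fourier transform is supported in the unit ball. For a scalar or matrix function $F\in W^{1,\infty}(\R^d)$, put $F^{[\delta]}\df F*\rho_\delta$, where $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$. Then
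$$
\|F-F^{[\delta]}\|_\infty\le C\delta\|F\|_{\Lip},\qquad\|F^{[\delta]}\|_{\Lip}\le C\|F\|_{\Lip},
$$
and $F^{[\delta]}(hD)$ has propagation at most $h/\delta$. Since $\|[F(hD),e^{\ri\eta x}]\|\le h|\eta|\,\|F\|_{\Lip}$, we also have
\begin{equation}
\label{smooth}
\|[F(hD),\chi]\|\le Ch\|F\|_{\Lip}\int|\eta|\,|\widehat\chi(\eta)|\,d\eta
\end{equation}
for scalar functions $\chi\in C_c^\infty(\R^d)$.

\medskip

{\bf 2.3. Littlewood--Paley decomposition.} Let $\Delta_k$, $k\ge0$, be the usual smooth dyadic Fourier multipliers with sum $I$. The symbol of $\Delta_0$ is supported in $\{|\xi|\le2\}$, and that of $\Delta_k$, $k\ge1$, in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. For $L$ as in \eqref{L}, the following standard estimate holds at each fixed time:
\begin{equation}
\label{LP}
\sum_{k\ge0}4^{ks}\|[L,\Delta_k]v\|^2\le C\|v\|_{H^s}^2,\qquad0\le s<1,
\end{equation}
with $C$ uniform for $s$ in compact subsets of $(0,1)$.

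We recall why. By the theorem of Coifman and Meyer \cite{CM}, $\|[a,p(D)]\|\le C\|a\|_{\Lip}$ if $|\partial^\gamma p(\xi)|\le C_\gamma(1+|\xi|)^{1-|\gamma|}$ for all $\gamma$, where $C$ depends only on $d$ and the $C_\gamma$. For a finite sum $T=\sum\pm\Delta_k$ we have $[A_j\partial_j,T]=[A_j,T\partial_j]+T(\partial_jA_j)$, and so $\|[L,T]\|\le C$. Averaging over the signs gives \eqref{LP} for $s=0$. Next, $\|[A_j,\Delta_k]\|\le C2^{-k}$ by Schur's test. Hence
$\|[L,\Delta_k]v\|\le C\sum_l\min\{1,2^{l-k}\}\|\Delta_lv\|$,
and the case $0<s<1$ follows from Young's inequality for sequences.

\medskip

{\bf 2.4. Trigonometric polynomials.} The circle $\T=\R/2\pi\Z$ carries normalized Lebesgue measure. If $q$ is an integer and the trigonometric polynomials $T_j$ have degree less than $q$, then
\begin{equation}
\label{indep}
\int\prod_{j=0}^mT_j(q^jx)=\prod_{j=0}^m\int T_j,
\end{equation}
because a relation $\sum k_jq^j=0$ with integers $|k_j|<q$ is trivial.

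We also need Bohr's inequality: if a trigonometric polynomial $w$ has no frequencies in $(-\Lambda,\Lambda)$, then its primitive with mean zero has $L^1$ norm at most $C\Lambda^{-1}\|w\|_{L^1}$, with an absolute constant $C$. It holds because the function equal to $\xi$ for $|\xi|\le1$ and to $1/\xi$ for $|\xi|\ge1$ lies in $W^{1,2}(\R)$, and so is the Fourier transform of an integrable function.

\section{\bf How large can the commutator $[f(D),g]$ be?}
\label{Com}

We start with the upper bound. Its proof uses a device familiar from the theory of operator Lipschitz functions (see, e.g., \cite{AP}): a function is split into pieces with bounded spectrum, and an inequality of Bernstein type is applied to each piece.

\begin{thm}
\label{upper}
Let $0<h\le1/2$ and $r=h^{1/2}$. If $F\in W^{1,\infty}(\R^d)$ and $a\in C^{1,\omega}(\R^d)$ are scalar functions, then
$$
\big\|\big[F^{[r]}(hD),a\big]\big\|\le Ch\,\Omega(h)\|F\|_{W^{1,\infty}}\|a\|_{C^{1,\omega}}.
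$$
\end{thm}

\Pf We may assume that both norms on the right equal $1$. Put $T=F^{[r]}(hD)$ and $\delta_k=2^kr$, and let $m$ be the least integer with $\delta_m\ge1$. Then
$$
F^{[r]}=\sum_{k=0}^{m-1}\big(F^{[\delta_k]}-F^{[\delta_{k+1}]}\big)+F^{[\delta_m]}.
$$
For $0\le k\le m$, the $k$th of these $m+1$ terms gives an operator of norm at most $C\delta_k$ and propagation at most $h/\delta_k$. By \eqref{prop},
\begin{equation}
\label{log}
\|[T,b]\|\le Ch\log(1/h)\|b\|_{\Lip}
\end{equation}
for every bounded Lipschitz $b$. For linear functions there is no logarithm, since $[T,x_j]=-\ri h\big(\partial_jF^{[r]}\big)(hD)$.

Let $u$ be supported in a cube $Q$ of side $r$. Then $[T,a]u$ is supported in the $r$-neighborhood of $Q$ and depends only on the values of $a$ in that neighborhood. There we can write $a=\ell+b$, where $\ell$ is linear, $|\nabla\ell|\le C$, and $b$ extends to a bounded function on $\R^d$ with $\|b\|_{\Lip}\le C\omega(r)$. Thus $\|[T,a]u\|\le Ch\Omega(h)\|u\|$ by \eqref{log}. It remains to tile $\R^d$ by such cubes and to note that their $r$-neighborhoods have bounded overlap. \bl

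\medskip

The lower bound is a quantitative form, on the circle, of the result of Frank \cite{Fra} mentioned in the introduction.

\begin{thm}
\label{lower}
There is an integer $q\ge2$ with the following property. Let $N$ be a positive even integer and $M=q^N$. Then there exist a function $f:\Z\to\R$ and a real trigonometric polynomial $g$ of degree at most $M$ such that
$$
\|f\|_{\Lip}\le1,\qquad f(k)=0\ \mbox{ for }|k|\ge M,\qquad|g'|\le1,\qquad|g|\le\pi,
$$
and $\|[f(D),g]\|\ge N/24$ on $L^2(\T)$.
\end{thm}

We reduce this to a lower bound for the $L^1$ norm of an alternating sum of Riesz products. Bounds of that kind are due to Lata\l a \cite{La}, see also \cite{BLNT}, and were applied to Ornstein's non-inequality in \cite{KW}. The case we need is simple enough to be proved on the way.

\medskip

\Pf Let $P(x)=l^{-1/2}\sum_{k=0}^{l-1}e^{\ri kx}$. Then $\|P\|=1$ and $\|P\|_{L^1}=O(l^{-1/2}\log l)$. Fix $l$ with $\|P\|_{L^1}<1/10$, and then a trigonometric polynomial $Q\ge|P|$ with $\int Q\le1/10$. Let $q\ge3l$ and $q>\deg Q$; one more lower bound on $q$ will be imposed below. For $1\le m\le N$ put
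$$
u_m(x)=\prod_{j=0}^{m-1}P(q^jx),\qquad R_m=|u_m|^2,\qquad u=u_N.
$$
By \eqref{indep}, $\int R_m=1$. The spectrum of $u$ is the set $\mathcal C$ of integers $k=\sum_{j<N}d_jq^j$ with digits $0\le d_j<l$. For such $k$ put
$$
f_m(k)=\sum_{j<m}d_jq^j,\qquad
f(k)=\frac12\sum_{m=1}^N(-1)^mf_m(k)=\frac12\sum_{j\ {\rm odd}}d_jq^j.
$$
Note that $0\le f_m\le lq^{m-1}\le q^m/3$. In particular, $\mathcal C\subset[0,M/3]$. Suppose that the highest digit in which $k,k'\in\mathcal C$ differ has index $j$, and that it differs by $\delta\ge1$. Then $|k-k'|\ge(\delta-\frac13)q^j$ and $2|f(k)-f(k')|\le(\delta+\frac13)q^j$. So $f$ is $1$-Lipschitz on $\mathcal C$. It remains $1$-Lipschitz if we put $f(k)=0$ for $k\le0$ and for $k\ge M$ and interpolate linearly in the gaps.

Since $\ri f_m(D)u=u_m'\prod_{m\le j<N}P(q^jx)$, we have
$$
w_m\df2\re\big(\ri\,\overline u\,f_m(D)u\big)=R_m'\prod_{m\le j<N}|P(q^jx)|^2.
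$$
By the Cauchy--Schwarz inequality, both $w_m$ and $R_m'=2\re(\overline u_mu_m')$ have $L^1$ norm at most $2lq^{m-1}$. The last product has mean $1$ and its frequencies are multiples of $q^m$, while $\deg R_m\le q^m/3$. Hence $w_m-R_m'$ has no frequencies in $(-q^m/2,q^m/2)$. By Bohr's inequality, $w_m=(R_m+E_m)'$, where $\int E_m=0$ and $\|E_m\|_{L^1}\le Cl/q$. We fix $q$ so large that $Cl/q\le1/4$. Put
$$
\Phi=\sum_{m=1}^N(-1)^m(R_m+E_m).
$$
This is a real trigonometric polynomial, and it has mean zero because $N$ is even. Moreover, $\Phi'=-4\im\big(\overline u\,f(D)u\big)$, and so $\deg\Phi\le M/3$.

For nonnegative numbers $a_m$ we have $|\sum\pm a_m|\ge\sum a_m-2\sum_{m<m'}(a_ma_{m'})^{1/2}$, as one sees by singling out the largest of them. By \eqref{indep},
$$
\int(R_mR_{m'})^{1/2}\le\int R_m\prod_{m\le j<m'}Q(q^jx)\le10^{m-m'},\qquad m<m'.
$$
Therefore $\|\Phi\|_{L^1}\ge N\big(1-\frac29-\frac14\big)\ge N/2$.

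Let $V$ be a de la Vall\'ee Poussin kernel of degree at most $M$ with $\|V\|_{L^1}\le3$ and $V*\Phi=\Phi$. Put $s=V*\operatorname{sign}\Phi$, and let $g$ be the primitive of $\frac16(s-\int s)$ with mean zero. Then $|g'|\le1$, $|g|\le\pi$, and
$$
\big|\big([f(D),g]u,u\big)\big|=2\Big|\int g\,\im\big(\overline u\,f(D)u\big)\Big|
=\frac12\Big|\int g'\Phi\Big|=\frac1{12}\|\Phi\|_{L^1}\ge\frac N{24}.\quad\blacksquare
$$

\section{\bf Divided differences and local symmetrizers}
\label{Loc}

Throughout \S\S~\ref{Loc}--\ref{En} we assume that
\begin{equation}
\label{H}
L\mbox{ is Lipschitz symmetrizable}\quad\mbox{and}\quad
\sup_{t,j}\|A_j(t,\cdot)\|_{C^{1,\omega}(\R^d)}<\infty.
\end{equation}
Constants may depend on $L$, $S$ and $\omega$. As before, $0<h\le1/2$ and $r=h^{1/2}$. We write
$$
L=\partial_t+\frac\ri hP(t),\qquad P(t)=\sum_jA_j(t,\cdot)\,hD_j,\qquad\|w\|_h\df\|w\|+h\|\nabla w\|.
$$
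Fix a nonnegative $\psi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\{1/2\le|\xi|\le2\}$, and put $\sigma(z,\xi)\df\psi(\xi)S(z,\xi)$. The function $\sigma$ is bounded and Lipschitz on $\R^{1+d}\times\R^d$, the matrices $\sigma$ and $\sigma A$ are Hermitian, and $\sigma\ge c\psi I$.

\begin{thm}
\label{local}
Let $z_0\in\R^{1+d}$, $K=z_0+[-r,r]^{1+d}$ and $T=\sigma(z_0,\cdot)^{[r]}(hD)$. There exist bounded self-adjoint operators $\Sigma(t)$, $t\in\R$, such that
\begin{equation}
\label{Sig}
\|\Sigma(t)-T\|\le Cr,\qquad\|\Sigma(t)-\Sigma(t')\|\le C|t-t'|,
\end{equation}
and
\begin{equation}
\label{ImS}
\big|\im\big(\Sigma(t)P(t)w,w\big)\big|\le Ch\,\Omega(h)\|w\|_h^2
\end{equation}
whenever $w\in H^1$ and $\{t\}\times\supp w\subset K$. The constant $C$ does not depend on $h$ and $z_0$.
\end{thm}

To separate the variables, we use an expansion whose coefficients are divided differences at fixed nodes. In the remaining variable, here $\xi$, these coefficients only have to be bounded. Aleksandrov, Nazarov and Peller \cite[\S~6]{ANP} used this technique for functions of noncommuting self-adjoint operators, with nodes in an arithmetic progression. Our nodes must be adapted to the coefficients of $L$, and we select them as in Auerbach's lemma.

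\begin{lem}
\label{nodes}
Let $\mathcal A$ be a Lipschitz map from $K$ to a real normed space of dimension $m$. Then there are at most $m$ pairs of points $z_k\ne z_k'$ in $K$, $k\ge1$, and real functions $v_k$ on $K$ with $v_k(z_0)=0$ and $\|v_k\|_{\Lip}\le2$ such that
$$
\mathcal A(z)=\mathcal A(z_0)+\sum_{k\ge1}v_k(z)\,\frac{\mathcal A(z_k)-\mathcal A(z_k')}{|z_k-z_k'|},\qquad z\in K.
$$
\end{lem}

\Pf We may assume that $\mathcal A$ is not constant. The vectors $(\mathcal A(z)-\mathcal A(z'))/|z-z'|$ form a bounded set $\mathcal D$. Among the bases of its linear span that consist of elements of $\mathcal D$, choose one whose determinant has modulus at least half the supremum. By Cramer's rule, the coordinates of every element of $\mathcal D$ in this basis have modulus at most $2$. Let $v_k(z)$ be the $k$th coordinate of $\mathcal A(z)-\mathcal A(z_0)$. \bl

\medskip

{\bf Proof of Theorem \ref{local}.} Apply the lemma to $\mathcal A=(A_1,\dots,A_d)$, with $m=2dn^2$. Extend the $v_k$ to real functions on $\R^{1+d}$ with $\|v_k\|_{\Lip}\le2$ and $|v_k|\le Cr$. Put $a_0(\xi)=A(z_0,\xi)$, $s_0=\sigma(z_0,\cdot)^{[r]}$ and, for $k\ge1$,
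$$
a_k(\xi)=\frac{A(z_k,\xi)-A(z_k',\xi)}{|z_k-z_k'|},\qquad
s_k(\xi)=\frac{\sigma(z_k,\xi)-\sigma(z_k',\xi)}{|z_k-z_k'|}.
$$
The $a_k$ are linear in $\xi$ with uniformly bounded coefficients, and the $s_k$ are Hermitian and uniformly bounded. We claim that
\begin{equation}
\label{ab}
|\im(s_0a_0)|\le Cr^2\qquad\mbox{and}\qquad|\im(s_ka_0+s_0a_k)|\le Cr|\xi|,\quad k\ge1.
\end{equation}
Indeed, $\sigma(z_0,\xi-\eta)a_0(\xi-\eta)$ is Hermitian and $\int\rho_r(\eta)a_0(\eta)\,d\eta=0$. Hence
$$
\im\big(s_0(\xi)a_0(\xi)\big)=\im\int\rho_r(\eta)\big(\sigma(z_0,\xi-\eta)-\sigma(z_0,\xi)\big)a_0(\eta)\,d\eta=O(r^2).
$$
Next, $s_k(\xi)A(z_k,\xi)+\sigma(z_k',\xi)a_k(\xi)$ is a divided difference of $\sigma A$, and so it is Hermitian. It differs from $s_ka_0+s_0a_k$ by $O(r|\xi|)$. This proves \eqref{ab}.

Put $S_k=s_k(hD)$ and $P_k=a_k(hD)$, so that $S_0=T$, and define
$$
\Sigma(t)=S_0+\frac12\sum_{k\ge1}(v_kS_k+S_kv_k),\qquad v_k=v_k(t,\cdot).
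$$
Then \eqref{Sig} is clear. For $w$ as in the statement we have $P(t)w=P_0w+\sum_{k\ge1}v_kP_kw$. Let $\equiv$ denote equality up to $O(h)\|w\|_h^2$. Terms that contain two of the factors $v_k$ are of this size, since $r^2=h$. Thus
$$
(\Sigma Pw,w)\equiv(S_0P_0w,w)+\sum_{k\ge1}\Big(\big(\tfrac12v_kS_kP_0+\tfrac12S_kv_kP_0+S_0v_kP_k\big)w,w\Big).
$$
Each commutator $[P_j,v_k]$ is multiplication by a function of size $O(h)$. Therefore $S_kv_kP_0=S_kP_0v_k+O(h)$ and
$$
S_0v_kP_k=\tfrac12S_0P_kv_k+\tfrac12v_kS_0P_k+\tfrac12[S_0,v_k]P_k+O(h).
$$
With $G_k=S_kP_0+S_0P_k$ we arrive at
$$
(\Sigma Pw,w)\equiv(S_0P_0w,w)+\frac12\sum_{k\ge1}\big((G_kw,v_kw)+(G_kv_kw,w)\big)+\frac12\sum_{k\ge1}\big([S_0,v_k]P_kw,w\big).
$$
By \eqref{ab}, the imaginary part of the first term is $O(h)\|w\|^2$. The imaginary part of the $k$th summand in the second term equals $\im\big((G_k-G_k^*)w,v_kw\big)$, which is $O(r^2)\|w\|_h^2$, again by \eqref{ab}.

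It remains to treat the last sum. Write $a_k(\xi)=\sum_ja_{kj}\xi_j$. Then $\sum_{k\ge1}v_ka_{kj}=A_j-A_j(z_0)$ on $K$. Only the values of the $v_k$ on $\supp w$ enter the scalar products, and constants commute with the entries of $S_0$. So, in terms of matrix entries,
$$
\sum_{k\ge1}\big([S_0,v_k]P_kw,w\big)=\sum_{j,\alpha,\beta,\gamma}\Big(\big[S_0^{\alpha\beta},A_j^{\beta\gamma}(t,\cdot)\big]hD_jw_\gamma,\,w_\alpha\Big).
$$
By Theorem \ref{upper}, this is $O(h\Omega(h))\|w\|_h^2$. \bl

\section{\bf Energy estimates in one frequency band}
\label{Band}

A partition of unity at scale $r$ produces terms of size $1/r$ in the equation. They cancel in the sum because the symmetrizers of neighboring cubes differ only by $O(r)$.

\begin{thm}
\label{band}
Assume \eqref{H}. Let $u\in W^{1,1}([0,t_0];L^2)$, and suppose that the Fourier transform of each $u(t)$ is supported in $\{1/2\le h|\xi|\le2\}$. Then
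\begin{equation}
\label{Eh}
\|u(t)\|\le Ce^{C\Omega(h)t}\|u(0)\|+C\int_0^te^{C\Omega(h)(t-t')}\|Lu(t')\|\,dt',\qquad0\le t\le t_0,
\end{equation}
where $C$ does not depend on $h$ and $t_0$.
\end{thm}

\Pf We have $\|\partial_tu\|\le\|Lu\|+Ch^{-1}\|u\|$, and so we may assume that $h$ is small. Choose a real $\chi\in C_c^\infty\big((-1,1)^{1+d}\big)$ with $\sum_{\nu\in\Z^{1+d}}\chi(z-\nu)^2=1$. Put $\chi_\nu(z)=\chi(z/r-\nu)$ and $u_\nu=\chi_\nu u$. Let $T_\nu$ and $\Sigma_\nu$ be the operators of Theorem \ref{local} for $z_0=r\nu$, and let ${\bf1}_\nu$ be the indicator of $r\nu+[-2r,2r]^{1+d}$. At each time,
\begin{equation}
\label{overlap}
\sum_\nu\|u_\nu\|^2=\|u\|^2,\qquad\sum_\nu\big(\|u_\nu\|_h^2+\|{\bf1}_\nu u\|^2\big)\le C\|u\|^2.
\end{equation}
The operators $T_\nu$ and $\Psi\df\psi^{[r]}(hD)$ have propagation at most $h/r=r$. If $T$ is any of them, then by \eqref{smooth},
\begin{equation}
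\label{Tchi}
[T,\chi_\nu]={\bf1}_\nu[T,\chi_\nu]{\bf1}_\nu\qquad\mbox{and}\qquad\|[T,\chi_\nu]\|\le Cr.
\end{equation}

Consider the energy $\mathcal E(t)=\sum_\nu(\Sigma_\nu u_\nu,u_\nu)$. Since $\sigma\ge c\psi I$, we have $\Sigma_\nu\ge c\Psi-Cr$. By \eqref{overlap} and \eqref{Tchi},
$$
\sum_\nu(\Psi u_\nu,u_\nu)=(\Psi u,u)+O(r)\|u\|^2=(1+O(r))\|u\|^2.
$$
Hence $c\|u\|^2\le\mathcal E\le C\|u\|^2$ for small $h$.

The functions $u_\nu$ satisfy
$$
\partial_tu_\nu=-\frac\ri hPu_\nu+\chi_\nu Lu+B_\nu u,\qquad B_\nu\df(\partial_t\chi_\nu)I+\sum_j(\partial_j\chi_\nu)A_j.
$$
Each term of $\mathcal E$ is absolutely continuous. The sum of the moduli of their derivatives is at most $C\|u\|(\|\partial_tu\|+r^{-1}\|u\|)$, and so we may differentiate termwise. By \eqref{Sig}, \eqref{ImS} and \eqref{overlap},
$$
\mathcal E'\le C\Omega(h)\|u\|^2+C\|Lu\|\,\|u\|+2|J|,\qquad J\df\sum_\nu(\Sigma_\nu B_\nu u,\chi_\nu u).
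$$
The function $B_\nu$ is supported in $\supp\chi_\nu$, and $|B_\nu|\le C/r$. Thus \eqref{Sig} and \eqref{Tchi} give
$$
J=\sum_\nu(T_\nu\chi_\nu B_\nu u,u)+O(\|u\|^2).
$$
Differentiating the identity $\sum\chi_\nu^2=1$, we see that $\sum_\nu\chi_\nu B_\nu=0$. Consequently,
$$
\sum_\nu(T_\nu\chi_\nu B_\nu u,u)=\sum_{\mu,\nu}\big((T_\nu-T_\mu)\chi_\mu^2\chi_\nu B_\nu u,\,{\bf1}_\nu u\big).
$$
Only pairs with $|\mu-\nu|_\infty\le1$ contribute, and for them $\|T_\nu-T_\mu\|\le Cr$. So $|J|\le C\|u\|^2$. We have proved that $\mathcal E'\le C\Omega(h)\mathcal E+C\|Lu\|\mathcal E^{1/2}$, which implies \eqref{Eh}. \bl

\section{\bf Energy estimates with and without loss of derivatives}
\label{En}

We say that $L$ is {\it well posed in $L^2$} on $[0,t_0]$ if for all $u_0\in L^2$ and $F\in L^1([0,t_0];L^2)$ there is a unique $u\in C([0,t_0];L^2)$ with $Lu=F$ and $u(0)=u_0$.

\begin{thm}
\label{noloss}
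Suppose that \eqref{H} holds with a modulus satisfying \eqref{logH}. Then $L$ is well posed in $L^2$ on every interval $[0,t_0]$, and the solutions satisfy \eqref{E}.
\end{thm}

\Pf Let $u\in L^2([0,t_0];L^2)$ and $Lu=F\in L^1([0,t_0];L^2)$. Then $u\in W^{1,1}([0,t_0];H^{-1})$, because the coefficients are Lipschitz. Suppose that $u(0)\in L^2$. We have
\begin{equation}
\label{Dk}
L\Delta_ku=\Delta_kF+[L,\Delta_k]u.
\end{equation}
For $k\ge1$ we apply Theorem \ref{band} to $\Delta_ku$ with $h=2^{-k}$; for $k=0$ the same estimate with $\Omega=1$ is trivial. Since $\Omega$ is bounded, Minkowski's inequality and \eqref{LP} with $s=0$ show that $\sum_k\sup_t\|\Delta_ku(t)\|^2<\infty$, whence $u\in C([0,t_0];L^2)$. They also show that
$$
\|u(t)\|\le Ce^{Ct}\|u(0)\|+C\int_0^te^{C(t-t')}\big(\|F(t')\|+\|u(t')\|\big)\,dt'.
$$
Gronwall's lemma yields \eqref{E}, and uniqueness follows.

Existence is obtained by the usual duality argument. Up to a bounded term of order zero, $-L^*$ equals $\partial_t+\sum A_j^*\partial_j$. This system satisfies \eqref{H} with the symmetrizer $S^{-1}$, and \eqref{H} is invariant under reversal of time. Hence $\sup_t\|\phi(t)\|\le C\|L^*\phi\|_{L^2([0,t_0];L^2)}$ for $\phi\in C_c^\infty([0,t_0)\times\R^d)$. Therefore the functional
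$$
L^*\phi\mapsto(u_0,\phi(0))+\int_0^{t_0}(F,\phi)\,dt
$$
is represented by a function $u\in L^2([0,t_0];L^2)$. It satisfies $Lu=F$ and $u(0)=u_0$, and it is continuous by the first part of the proof. \bl

\medskip

{\bf Remark.} By Duhamel's formula, the theorem remains true if a bounded term of order zero is added to $L$.

\begin{thm}
\label{loss}
For every Lipschitz symmetrizable system \eqref{L} there is $\beta>0$ with the following property. If $0<\beta t_0<s<1$, then
$$
\|u(t)\|_{H^{s-\beta t}}\le C_{s,t_0}\Big(\|u(0)\|_{H^s}+\int_0^t\|Lu(t')\|_{H^{s-\beta t'}}\,dt'\Big),\qquad0\le t\le t_0,
$$
for all $u\in C_c^\infty(\R^{1+d})$.
\end{thm}

\Pf Hypothesis \eqref{H} holds with $\omega\equiv1$. For $h=2^{-k}$ the exponential in \eqref{Eh} then equals $e^{Ct}2^{\beta kt}$ with $\beta=C$. Apply \eqref{Eh} to \eqref{Dk}, multiply by $2^{k(s-\beta t)}$, and take the $\ell^2$ norm in $k$. By \eqref{LP}, the function $y(t)=\|u(t)\|_{H^{s-\beta t}}$ satisfies
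$$
y(t)\le Cy(0)+C\int_0^t\big(\|Lu(t')\|_{H^{s-\beta t'}}+y(t')\big)\,dt',\qquad0\le t\le t_0,
$$
and Gronwall's lemma completes the proof. \bl

\section{\bf Amplification of a single wave}
\label{Amp}

From now on $d=n=2$. The space variables are $(x,y)$, and the dual variables are $(\xi,\eta)$. Let $q$ be as in Theorem \ref{lower}, let $N$ be a sufficiently large even integer, and put
$$
M=q^N,\qquad\mu=M^{32},\qquad\lambda=M^{34}.
$$
All constants in this section are absolute.

\begin{thm}
\label{block}
For every $\alpha\in(0,1]$ there is a system
$$
L_N=\partial_t+A_1(t)\partial_x+\big(A_2(t)+a(t,x)I\big)\partial_y
$$
with smooth real coefficients that has the following properties:

{\em(i)} $\|A_1\|_{C^2}+\|A_2\|_{C^2}\le CM^{-2}$, $|a|\le C\alpha/\mu$, $|\nabla a|\le C\alpha$ and $|\nabla^2a|\le C\alpha\lambda$, the derivatives being taken in $(t,x)$;

{\em(ii)} $L_N$ has a symmetrizer $S_N(t,\xi,\eta)$ with Lipschitz constant at most $C$ and with $|S_N-I|\le C/M$;

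{\em(iii)} smooth initial data give rise to smooth solutions of $L_Nu=0$, and the speed of propagation is at most $CM^{-2}$;

{\em(iv)} there is a smooth solution $u_N(t,x,y)=e^{\ri\lambda y}U(t,\mu x)$, where $U(t)$ is a function on $\T$, $U(0)$ is a trigonometric polynomial of degree at most $2M$, $\|U(0)\|=1$, and
$$
\|U(t)\|\ge c\lambda^{c\alpha t},\qquad0\le t\le1.
$$
\end{thm}

The system will repeat four steps: a shear, an exchange of the two components of $U$, the opposite shear, and the inverse exchange. The exchange is performed one frequency at a time by resonant pulses, like the selective $\pi$-pulses of quantum control. It multiplies the components by a Lipschitz function of the frequency and by its reciprocal. For this reason the two shears fail to cancel by exactly the commutator of Theorem \ref{lower}.

\medskip

\Pf {\it Step 1. The commutator.} Take $f$ and $g$ from Theorem \ref{lower}. Multiplying $g$ by a number in $(0,1]$, we may assume that $\|[f(D),g]\|=N/24$. Extend $f$ to $\R$, joining consecutive values by a fixed smooth monotone step. Then $|f|\le M$ and $|f'|+|f''|\le C$. Put
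$$
m(p)=1+M^{-2}f(M^2p),\qquad p_k=kM^{-2},\qquad m_k=m(p_k).
$$
We have $|m-1|\le1/M$, $|m'|\le C$, $|m''|\le CM^2$, and $m(p)=1$ for $|p|\ge1/M$.

On $L^2(\T)$ let $\sm$ be the Fourier multiplier with symbol $\{m_k\}$, and let $G$ be multiplication by $\alpha M^2g$. Then $1/2\le\sm\le2$, $\|G\|\le\pi M^2$ and $[\sm,G]=\alpha[f(D),g]$. The range of this commutator consists of polynomials of degree at most $2M$. The operator $\ri\sm^{-1}[\sm,G]$ is similar to the self-adjoint operator $\ri\sm^{-1/2}[\sm,G]\sm^{-1/2}$. So, after replacing $g$ with $-g$ if necessary, we can find a polynomial $w$ and a number $\gamma$ such that
\begin{equation}
\label{eig}
\ri\big(G-\sm^{-1}G\sm\big)w=\gamma w,\qquad\|w\|=1,\qquad\deg w\le2M,\qquad\frac{\alpha N}{48}\le\gamma\le\frac N{12}.
\end{equation}

\medskip

{\it Step 2. The coefficients.} Put
$$
\tau=M^{-6},\qquad\tau_1=\frac\tau{6M+1},\qquad\e=\frac14M^{-11},
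$$
and fix a real $\phi\in C_c^\infty(0,1)$ with $\int\phi=1$. The coefficients are $4\tau$-periodic in $t$. On $[0,4\tau]$ we set
$$
a(t,x)=\alpha\big(\phi(t/\tau-2)-\phi(t/\tau)\big)\mu^{-1}g(\mu x).
$$
On $[0,\tau]$ and $[2\tau,3\tau]$ we set $A_1=A_2=0$. Each of the intervals $[\tau,2\tau]$ and $[3\tau,4\tau]$ is divided into $6M+1$ intervals of length $\tau_1$. We call them {\it pulses} and label them by the integers $j$ with $|j|\le3M$. On a pulse $[t_*,t_*+\tau_1]$ with label $j$ we define $A_1$ and $A_2$ by $A_1(t)\xi+A_2(t)\eta=\kappa(t)H_j(\xi,\eta)$, where
$$
H_j(\xi,\eta)=\begin{pmatrix}\xi-p_j\eta&\e m_j\eta\\ \e m_j^{-1}\eta&0\end{pmatrix},\qquad
\kappa(t)=\pm\frac\pi{2\e\lambda\tau_1}\,\phi\Big(\frac{t-t_*}{\tau_1}\Big).
$$
The sign is $+$ in $[\tau,2\tau]$ and $-$ in $[3\tau,4\tau]$.

We have $\|\kappa\|_{C^2}\le C(\e\lambda\tau_1^3)^{-1}\le CM^{-2}$, and $|g''|\le M$ by Bernstein's inequality. This gives (i). Outside the pulses the system is scalar. On a pulse it becomes symmetric after the constant change of unknown $\diag(1,m_j)$. Applying the classical theory of symmetric systems on each of these time intervals in turn, we obtain (iii).

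\medskip

{\it Step 3. The symmetrizer.} Let $p=\xi/\eta$. Outside the pulses put $S_N=\diag(1,m(p)^2)$. On a pulse with label $j$ put
$$
S_N=\begin{pmatrix}1&\zeta(t)s_j(p)\\ \zeta(t)s_j(p)&m(p)^2\end{pmatrix},\qquad
s_j(p)=-\frac\e{m_j}\cdot\frac{m(p)^2-m_j^2}{p-p_j}.
$$
Here $\zeta$ is smooth, is supported in the interior of the pulse, equals $1$ on the support of $\kappa$, and satisfies $0\le\zeta\le1$, $|\zeta'|\le C/\tau_1$. If $\zeta(t)=1$, then both off-diagonal entries of the real matrix $S_NH_j(p,1)$ are equal to $\e m_j$, and so this matrix is symmetric.

The bounds on $m$ imply that $|s_j|\le C\e$ and $|s_j'|\le C\e M^2$. For $|p|\ge1$ we have $m(p)=1$ and $s_j(p)=c_j/(p-p_j)$ with $|c_j|\le C\e$ and $|p_j|\le1/2$. This is a smooth function of $1/p$ with derivative $O(\e)$, so that $S_N$ extends smoothly to $\eta=0$. Finally, $|\partial_tS_N|\le C\e/\tau_1\le C$. This proves (ii).

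\medskip

{\it Step 4. The evolution over one period.} We look for a solution of the form $e^{\ri\lambda y}U(t,\mu x)$. Since $\lambda/\mu=M^2$, the evolution of $U$ over $[0,\tau]$ is $e^{\ri\tau G}$, and over $[2\tau,3\tau]$ it is $e^{-\ri\tau G}$. Here $G$ acts on both components. A pulse with label $j$ multiplies the $k$th Fourier coefficient of $U$ by the matrix
\begin{equation}
\label{pulse}
\exp\Big(\mp\frac{\ri\pi}{2\e}H_j(p_k,1)\Big).
\end{equation}
If $k=j$, then
$$
H_j(p_j,1)=\e J_j,\qquad J_j\df\begin{pmatrix}0&m_j\\m_j^{-1}&0\end{pmatrix},\qquad J_j^2=I,
$$
and so \eqref{pulse} equals $\mp\ri J_j$. Let $k\ne j$ and $\delta=p_k-p_j$. Conjugation by $\diag(1,m_j)$ turns $H_j(p_k,1)$ into the symmetric matrix $\left(\begin{smallmatrix}\delta&\e\\ \e&0\end{smallmatrix}\right)$. Its eigenvalues are within $\e^2/|\delta|\le\e^2M^2$ of $\delta$ and of $0$. Since $\pi\delta/(2\e)=2\pi(k-j)M^9\in2\pi\Z$, the matrix \eqref{pulse} equals $I+O(\e M^2)$, uniformly in $k\ne j$.

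Let $W$ be the Fourier multiplier with symbol $-\ri J_k$ for $|k|\le3M$ and $I$ for $|k|>3M$. We conclude that the evolution over $[\tau,2\tau]$ is $W+O(\e M^3)$, and that over $[3\tau,4\tau]$ it is $W^{-1}+O(\e M^3)$, in operator norm. Both $\e M^3$ and $\tau^2\|G\|^2$ are $O(M^{-8})$. Hence the evolution over a period is
\begin{equation}
\label{mono}
\mathcal M=W^{-1}e^{-\ri\tau G}We^{\ri\tau G}+O(M^{-8})=I+\ri\tau\big(G-W^{-1}GW\big)+O(M^{-8}).
\end{equation}

Take $U(0)=U_0\df(0,w)$. Then $WU_0=-\ri(\sm w,0)$. The polynomial $G\sm w$ has degree at most $3M$, and so $W^{-1}GWU_0=(0,\sm^{-1}G\sm w)$. By \eqref{eig} and \eqref{mono},
\begin{equation}
\label{almost}
\|\mathcal MU_0-(1+\tau\gamma)U_0\|\le CM^{-8}.
\end{equation}

\medskip

{\it Step 5. Iteration.} Consider the equivalent norm $\|U\|_*=\|\diag(I,\sm)U\|$. In this norm $W$ is unitary. The operator $\sm G\sm^{-1}$ differs from the self-adjoint operator $G$ by at most $N/12$ in norm, and so $\|e^{\pm\ri\tau G}\|_*\le e^{\tau N/12}$. By \eqref{mono}, $\|\mathcal M\|_*\le e^{\tau N/6}(1+CM^{-8})$. Therefore
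$$
\|\mathcal M^l\|\le Ce^{N/24}\le CM,\qquad0\le l\le\frac1{4\tau}=\frac{M^6}4.
$$
For such $l$, inequality \eqref{almost} gives
\begin{align*}
\big\|\mathcal M^lU_0-(1+\tau\gamma)^lU_0\big\|
&\le\sum_{i=0}^{l-1}(1+\tau\gamma)^i\big\|\mathcal M^{l-1-i}\big\|\,\big\|\mathcal MU_0-(1+\tau\gamma)U_0\big\|\\
&\le CM^{-1}(1+\tau\gamma)^l.
\end{align*}
Thus $\|U(4l\tau)\|\ge\frac12(1+\tau\gamma)^l\ge\frac12e^{l\tau\gamma/2}$ if $N$ is large.

Within a period the norm can decrease only by a bounded factor. Indeed, the shears are unitary, an incomplete pulse is conjugate to a unitary operator by $\diag(1,m_j)$, and a string of consecutive complete pulses is within $O(M^{-8})$ of an operator that is unitary for $\|\cdot\|_*$. Taking $l=\lfloor t/(4\tau)\rfloor$, we obtain $\|U(t)\|\ge ce^{\gamma t/8}\ge ce^{\alpha Nt/384}$ for $0\le t\le1$. Since $\log\lambda=34N\log q$, this is (iv). \bl

\section{\bf No well-posedness in $L^2$ for Lipschitz coefficients}
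\label{No}

We now place the systems $L_N$ in disjoint discs that shrink to the origin. Let $N$ run over all sufficiently large even integers, and put $\lambda_N=q^{34N}$.

\begin{thm}
\label{counter}
For every modulus $\omega$ there exists a Lipschitz symmetrizable $2\times2$ system $L$ on $\R\times\R^2$ whose coefficients are real, belong to $C^{1,\omega}(\R^3)$ and vanish for $x^2+y^2\ge1$, and which has the following property. There are nonzero smooth solutions $v_N$ of $Lv_N=0$ on $[0,1]\times\R^2$, with spatial supports shrinking to the origin, such that
\begin{equation}
\label{growth}
\|v_N(t)\|_{H^{s'}}\ge c\,\lambda_N^{\,s'-s+c\,\omega(1/\lambda_N)t}\,\|v_N(0)\|_{H^s},\qquad s,s',t\in[0,1].
\end{equation}
\end{thm}

\Pf Apply Theorem \ref{block} with $\alpha=\omega(1/\lambda)$, where $\lambda=\lambda_N$, and let $A^{(N)}$ be the symbol of the spatial part of $L_N$. Denote by $B_N(\varrho)$ the disc of radius $\varrho/M$ centered at $(10/M,0)$. Since $q^2>3$, the discs $B_N(5)$ are disjoint. For $i=1,3,4$ let $\chi_{N,i}$ be a smooth function of $(x,y)$ with values in $[0,1]$ that equals $1$ on $B_N(i)$ and is supported in $B_N(i+1)$. We obtain these functions from three fixed ones by dilation and translation. Define the symbol of $L$ and its symmetrizer by
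$$
A=\sum_N\chi_{N,3}A^{(N)},\qquad S=I+\sum_N\chi_{N,4}(S_N-I).
$$
We have $S=S_N$ on the support of $\chi_{N,3}$, and so $SA$ is symmetric. By (ii), $|S-I|\le1/2$, and the terms of the second sum are uniformly Lipschitz. Their supports are disjoint, and hence $S$ is Lipschitz.

By (i), the functions $\chi_{N,3}A_1$ and $\chi_{N,3}A_2$ are bounded in $C^2$, while $b=\chi_{N,3}a$ satisfies $|b|+|\nabla b|\le C\alpha$ and
$$
|\nabla b(z)-\nabla b(z')|\le C\omega(1/\lambda)\min\{1,\lambda|z-z'|\}\le C\omega(|z-z'|).
$$
Using the disjointness of the supports once more, we see that the coefficients of $L$ belong to $C^{1,\omega}$.

Let $v_N$ be the solution of $L_Nv_N=0$ with $v_N(0)=\chi_{N,1}u_N(0)$. By (iii), for $0\le t\le1$ the function $v_N(t)$ is supported in $B_N(3)$ and coincides with $u_N(t)$ on $B_N(1/2)$. In particular, $Lv_N=0$.

The function $u_N(0)$ has frequencies $O(\lambda)$, and its period $2\pi/\mu$ in $x$ is much smaller than $1/M$. Hence
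$$
\|v_N(0)\|_{H^s}\le CM^{-1}\lambda^s
$$
for $s=0$ and $s=1$, and by interpolation for $0\le s\le1$. On the other hand, on $B_N(1/4)$ we have $v_N(t,x,y+\pi/\lambda)-v_N(t,x,y)=-2u_N(t,x,y)$. Therefore
$$
cM^{-1}\|U(t)\|\le\|v_N(t,\cdot,\cdot+\pi/\lambda)-v_N(t)\|\le C\lambda^{-s'}\|v_N(t)\|_{H^{s'}}.
$$
Together with (iv), these two estimates give \eqref{growth}. \bl

\begin{cor}
\label{main}
Let $\omega$ be a modulus. The following are equivalent:

{\em(i)} $\omega$ satisfies \eqref{logH};

{\em(ii)} every Lipschitz symmetrizable system with coefficients in $C^{1,\omega}$ is well posed in $L^2$ on every interval $[0,t_0]$ and satisfies \eqref{E};

{\em(iii)} every real Lipschitz symmetrizable $2\times2$ system in two space dimensions with coefficients in $C^{1,\omega}$ is well posed in $L^2$ on some interval $[0,t_0]$, $t_0>0$.
\end{cor}

\Pf Theorem \ref{noloss} shows that (i) implies (ii), and (ii) obviously implies (iii). Suppose that \eqref{logH} fails. If $1/\lambda_{N+2}\le\delta\le1/\lambda_N$, then $\omega(\delta)\log(1/\delta)\le2\omega(1/\lambda_N)\log\lambda_N$. Hence the sequence $\omega(1/\lambda_N)\log\lambda_N$ is unbounded. By \eqref{growth} with $s=s'=0$, the ratios $\|v_N(t)\|/\|v_N(0)\|$ are unbounded for every $t\in(0,1]$. If the system of Theorem \ref{counter} were well posed on $[0,t_0]$, then by the closed graph theorem they would be bounded for $t\le t_0$. \bl

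\medskip

For example, the modulus equal to $(\log(e/\delta))^{-1/2}$ for $\delta\le1$ and to $1$ for $\delta\ge1$ produces an ill posed Lipschitz symmetrizable system with $C^1$ coefficients. The choice $\omega\equiv1$ shows that the loss in Theorem \ref{loss} has the right order:

\begin{cor}
There exist a Lipschitz symmetrizable $2\times2$ system with Lipschitz coefficients and a number $c>0$ with the following property. If $s,s',t\in[0,1]$ and the inequality $\|v(t)\|_{H^{s'}}\le C\|v(0)\|_{H^s}$ holds for all smooth compactly supported solutions of $Lv=0$ on $[0,1]\times\R^2$, then $s'\le s-ct$.
\end{cor}

\Pf Take $\omega\equiv1$ in Theorem \ref{counter} and let $N\to\infty$ in \eqref{growth}. \bl

\medskip

{\bf Problem.} The coefficients in Theorem \ref{counter} depend on $t$ in an essential way. Can \eqref{E} fail for a Lipschitz symmetrizable system with Lipschitz coefficients that do not depend on $t$?

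\end{document}
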